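# A short proof of the existence of ground states on weakly homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christianson, Marzuola, Metcalfe and Taylor proved that the two constrained minimization problems for nonlinear Schrödinger ground states have solutions on weakly homogeneous Riemannian manifolds. We give one short proof for both problems. In each case, the excess of the functional over its infimum extends to a functional that is coercive inside the constraint sphere. Subtracting a test function from a minimizing sequence moves the sequence inside the sphere, and strong convergence follows at once. The proof uses no concentration-compactness alternative, subadditivity inequality or Brezis–Lieb lemma.

## 1. The theorem

Let $M$ be a smooth, connected, complete Riemannian manifold of dimension $n\ge2$, possibly with boundary. Its closed balls $B(x,r)$ are compact. Assume that $M$ is *weakly homogeneous*: there are a group $G$ of isometries and a number $D>0$ such that for all $x,y\in M$, some $g\in G$ satisfies $\operatorname{dist}(x,gy)\le D$.

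Let $H$ be the complex Sobolev space $H^1(M)$, or $H^1_0(M)$ for the Dirichlet condition, with $\|v\|_H^2=\|\nabla v\|_2^2+\|v\|_2^2$. The bottom of the spectrum of $-\Delta$ is
$$\delta_0=\inf\{\|\nabla v\|_2^2 : v\in H,\ \|v\|_2=1\}\ge0 .$$
Write $q=p+1$, where $p$ is the power in the equation $-\Delta u+\lambda u=|u|^{p-1}u$. Put $2^*=2n/(n-2)$, with $2^*=\infty$ if $n=2$, and define
$$F_\lambda(v)=\|\nabla v\|_2^2+\lambda\|v\|_2^2,\qquad E(v)=\tfrac12\|\nabla v\|_2^2-\tfrac1q\|v\|_q^q .$$

**Theorem.** *Let $\beta>0$, and consider either of the following problems.*

**(A)** $\ I_\beta=\inf\{F_\lambda(v): v\in H,\ \|v\|_q^q=\beta\}$, *where $2<q<2^*$ and $\lambda>-\delta_0$.*

**(B)** $\ \mathcal I_\beta=\inf\{E(v): v\in H,\ \|v\|_2^2=\beta\}$, *where $2<q<2+4/n$ and $\mathcal I_\beta<\delta_0\beta/2$.*

*Then the infimum is attained. Moreover, every minimizing sequence has a subsequence $(u_k)$ such that, for suitable $g_k\in G$, the functions $u_k\circ g_k$ converge in the norm of $H$ to a minimizer.*

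This contains the main theorem of [3, §§2.2 and 3.2]. There, (B) is proved when $\mathcal I_\beta<0$, and separately when $M$ is compact. Our hypothesis holds in the first case because $\delta_0\ge0$. It holds in the second by testing $E$ on a first eigenfunction. Section 4 shows that it is also necessary for the compactness assertion.

## 2. Previous proofs, and what is new

The proof in [3] follows Lions [10]. It establishes the vanishing–splitting–concentration trichotomy on metric spaces. It then excludes splitting by means of cutoff functions and a strict subadditivity inequality for each problem. Problems of type (A) on manifolds with a cocompact isometry group are also covered by the theory of cocompact embeddings and profile decompositions of Tintarev and Fieseler [13, 14, 15].

The simplest earlier route that I know is Lieb's method [2, 8, 9]; see [1, 11] for expositions. For the energy problem, a particularly short version was given on metric trees by Dovetta, Serra and Tilli [5, Lemma 3.1]. The method transfers to the present setting, and I take it as the benchmark. It has four steps.

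1. Obtain a nonzero weak limit $u$. On a manifold this is done by summing local Sobolev inequalities over a covering of bounded multiplicity.
2. Extract an almost everywhere convergent subsequence, and split the functionals between $u$ and $u_k-u$ by the Brezis–Lieb lemma.
3. Rule out that $u$ carries only part of the constraint. For (A) one uses the strict concavity of $t^{2/q}$. For (B) one rescales both pieces.
4. Deduce convergence in the constraint norm, then in $L^q$, and then in $H$.

The recent simplification of Lions's method by Dietze and Nam [4], for the critical Sobolev inequality, also uses the Brezis–Lieb lemma.

The proof below is simpler in the following ways.

- **There is only one problem.** Subtracting (infimum$/\beta$) times the constraint functional turns both (A) and (B) into instances of Proposition 2.
- **One estimate replaces steps 2–4.** Estimate (4) below gives convergence in $H$ directly. We never pass to pointwise limits, and we never need to determine how much mass the weak limit carries. That the limit satisfies the constraint and is a minimizer follows by continuity.
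- **Step 1 needs no covering and no bounded geometry.** We use Tonelli's theorem and the Sobolev inequality on one fixed ball. This also proves the global Sobolev inequality.

Several ingredients are old. Lemma 1 is a version of the Lieb–Lions lemma [8, 10], in the form found in [14, §2.1], and averaging over translates goes back to [8]. The rescaling behind (2) is the one used in [5, 10]. Formula (3) is the elementary, compactly supported counterpart of the Brezis–Lieb splitting. The threshold $\delta_0\beta/2$ appears for metric trees in [5].

The contribution is the way these ingredients are combined. We keep the whole Sobolev norm as the remainder in the rescaling inequality, and we apply that inequality to $u_k-\varphi$ for a fixed test function $\varphi$.

## 3. The proof

Besides basic integration theory and weak compactness in Hilbert space, we use three standard facts.

**(S) Local Sobolev and Rellich theorems.** Let $2\le r<2^*$, let $X\subset M$ be compact, and let $U$ be a neighbourhood of $X$. Then
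$$\|v\|_{L^r(X)}^2\le C\int_U(|\nabla v|^2+|v|^2),$$
and the restriction map $H\to L^r(X)$ is compact. This is the Euclidean theorem, applied in finitely many coordinate balls or half-balls.

**(D) Density.** Compactly supported functions are dense in $H$; their supports may meet $\partial M$. To see this, fix $o\in M$, multiply by $\min\{1,(j-\operatorname{dist}(o,\cdot))_+\}$, and let $j\to\infty$.

**(N) Equivalence of norms.** If $\mu>-\delta_0$, then $F_\mu^{1/2}$ is an equivalent Hilbert norm on $H$. Indeed,
$$F_\mu(v)\ge\varepsilon\|\nabla v\|_2^2+\big((1-\varepsilon)\delta_0+\mu\big)\|v\|_2^2,$$
and both coefficients are positive for small $\varepsilon>0$.

Fix $o\in M$ and put $B=B(o,3D)$. For $g\in G$, the map $v\mapsto v\circ g$ preserves $H$ and all the norms on $M$ that we use.

**Lemma 1.** *Let $2<q<2^*$ and $m(v)=\sup_{g\in G}\|v\circ g\|_{L^q(B)}$. Then*
$$\|v\|_q^q\le C\,m(v)^{q-2}\,\|v\|_H^2\le C'\|v\|_H^q\qquad(v\in H).\tag{1}$$

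*Proof.* By (S), $m(v)\le C\|v\|_H$, which gives the second inequality.

Given $x\in M$, choose $g\in G$ with $\operatorname{dist}(x,go)\le D$. Then
$$B(go,D)\subset B(x,2D)\subset B(go,3D),\qquad B(go,4D)\subset B(x,5D)\subset B(go,6D).$$
Apply (S) to $v\circ g$, with $X=B$ and $U=B(o,4D)$. With $C$ independent of $x$, this gives
$$\int_{B(x,2D)}|v|^q\le m(v)^{q-2}\|v\circ g\|_{L^q(B)}^2\le C\,m(v)^{q-2}\int_{B(x,5D)}(|\nabla v|^2+|v|^2).$$
Integrate the two outer terms over $x\in M$. For $f\ge0$, Tonelli's theorem gives
$$\int_M\int_{B(x,r)}f(y)\,dy\,dx=\int_Mf(y)\operatorname{vol}B(y,r)\,dy .$$
By the inclusions above, every $y\in M$ satisfies $\operatorname{vol}B(y,2D)\ge\operatorname{vol}B(o,D)>0$ and $\operatorname{vol}B(y,5D)\le\operatorname{vol}B(o,6D)<\infty$. This proves (1). ∎

**Proposition 2.** *Let $2<q<2^*$, $s\in\{2,q\}$, $\mu>-\delta_0$ and $a,\kappa>0$. Suppose that*
$$\Phi(v)=F_\mu(v)-\kappa\|v\|_q^q$$
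*is nonnegative on the sphere $\Sigma=\{v\in H:\|v\|_s=a\}$. Let $u_k\in\Sigma$ be bounded in $H$, with $\Phi(u_k)\to0$. Then, for suitable $g_k\in G$, a subsequence of $u_k\circ g_k$ converges in $H$.*

*Proof.* Write $F=F_\mu$.

*Step 1: $\Phi$ is coercive inside $\Sigma$.* If $\|v\|_s=\tau a>0$, then the inequality $\Phi(v/\tau)\ge0$ says that $\kappa\|v\|_q^q\le\tau^{q-2}F(v)$. Hence, for $0<t\le1$,
$$\Phi(v)\ge(1-t^{q-2})\,F(v)\qquad\text{whenever }\|v\|_s\le ta.\tag{2}$$

*Step 2: a nonzero weak limit.* By (N) and (1), $F(u_k)\ge c\|u_k\|_s^2=ca^2$ for some $c>0$. Since $\Phi(u_k)\to0$, it follows that $\liminf\|u_k\|_q>0$. By (1), there are $g_k\in G$ with $\liminf\|u_k\circ g_k\|_{L^q(B)}>0$.

Replace $u_k$ by $u_k\circ g_k$, and pass to a subsequence with $u_k\rightharpoonup u$ in $H$. By (S), $u\ne0$. By weak lower semicontinuity, $\|u\|_s\le a$, so (2) gives $\Phi(u)\ge0$.

*Step 3: subtract a test function.* Let $\varphi\in H$ have compact support. For each of the functionals $N=F$, $\|\cdot\|_2^2$ and $\|\cdot\|_q^q$, and hence also for $N=\Phi$,
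$$N(u_k-\varphi)-N(u_k)\longrightarrow N(u-\varphi)-N(u).\tag{3}$$
For the two quadratic functionals, this holds because the left side is a continuous real-affine function of $u_k$. For the third, the left side is an integral over $\operatorname{supp}\varphi$, where $u_k\to u$ in $L^q$ by (S).

Since $u\neq0$, we can fix $t\in(0,1)$ with $a^s-\|u\|_s^s<(ta)^s$. If $\varphi$ is close enough to $u$ in $H$, then (3) gives
$$\lim_k\|u_k-\varphi\|_s^s=a^s-\|u\|_s^s+\|u-\varphi\|_s^s<(ta)^s .$$
So (2) applies to $u_k-\varphi$ for large $k$. Using (3) again, together with $\Phi(u_k)\to0$ and $\Phi(u)\ge0$, we get
$$(1-t^{q-2})\limsup_kF(u_k-\varphi)\le\lim_k\Phi(u_k-\varphi)=\Phi(u-\varphi)-\Phi(u)\le F(u-\varphi).\tag{4}$$
By (N) and the triangle inequality, $\limsup_k\|u_k-u\|_H\le C\|u-\varphi\|_H$, with $C$ independent of $\varphi$. By (D), the right side can be made arbitrarily small. ∎

**Proof of the Theorem.** The functionals and constraints are $G$-invariant, and they are continuous on $H$ by (1). It therefore suffices to check that Proposition 2 applies to every minimizing sequence.

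(A) By (N) and (1), $I_\beta>0$ and minimizing sequences are bounded. Take
$$s=q,\qquad a^q=\beta,\qquad\mu=\lambda,\qquad\kappa=I_\beta/\beta .$$
Then $\Phi=F_\lambda-I_\beta$ on $\Sigma$, so Proposition 2 applies.

(B) Since $q-2<4/n=2-4/2^*$, we can choose $r\in(q,2^*)$ with $q-2<2-4/r$. This means that $\sigma=r(q-2)/(r-2)$ is less than $2$. When $\|v\|_2^2=\beta$, Hölder's inequality and (1) with exponent $r$ give
$$\|v\|_q^q\le\|v\|_2^{q-\sigma}\|v\|_r^\sigma\le C\|v\|_H^\sigma,\qquad\text{so}\qquad 2E(v)\ge\|v\|_H^2-\beta-C\|v\|_H^\sigma .$$
Thus $\mathcal I_\beta$ is finite and minimizing sequences are bounded. Take
$$s=2,\qquad a^2=\beta,\qquad\mu=-2\mathcal I_\beta/\beta,\qquad\kappa=2/q .$$
The hypothesis $\mathcal I_\beta<\delta_0\beta/2$ says exactly that $\mu>-\delta_0$. On $\Sigma$ we have $\Phi=2(E-\mathcal I_\beta)$, so Proposition 2 applies. ∎

## 4. Complements

The proof of the Theorem is complete. This section shows that the hypothesis in (B) is sharp, and recovers the qualitative properties of minimizers in [3] by standard arguments.

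### Sharpness

Let $2<q<2+4/n$. Choose $v_k\in H$ with $\|v_k\|_2^2=\beta$ and $\|\nabla v_k\|_2^2\to\delta_0\beta$. Then
$$\mathcal I_\beta\le E(v_k)=\tfrac12\delta_0\beta-\tfrac1q\|v_k\|_q^q+o(1).$$
So $\mathcal I_\beta\le\delta_0\beta/2$ always holds. In the case of equality, $(v_k)$ is minimizing and $\|v_k\|_q\to0$. No subsequence of its translates can then converge in $H$, because the limit would vanish and yet have mass $\beta$. Thus *the compactness assertion in (B) holds if and only if $\mathcal I_\beta<\delta_0\beta/2$.*

When $\delta_0>0$, this condition is strictly weaker than the condition $\mathcal I_\beta<0$ of [3]. To see this, put
$$h(\tau)=\inf_{\|v\|_2=1}\big(\|\nabla v\|_2^2-\tau\|v\|_q^q\big),\qquad\text{so that}\qquad 2\mathcal I_\beta/\beta=h\big(\tfrac2q\beta^{(q-2)/2}\big).$$
The function $h$ is finite on $\mathbb R$, by the estimate in the proof of (B). It is concave, and therefore continuous. Since $h(0)=\delta_0$ and $h(\tau)\to-\infty$ as $\tau\to\infty$, there are masses with $0<\mathcal I_\beta<\delta_0\beta/2$.

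So energy minimizers of positive energy exist on every weakly homogeneous space with $\delta_0>0$. The same phenomenon was found on metric trees in [5]. For a detailed study of normalized solutions on hyperbolic space, see [7].

### The equation

By Lagrange's rule, a minimizer is a weak solution of
$$-\Delta u+\lambda u=K|u|^{p-1}u.\tag{5}$$
In (A), $K=I_\beta/\beta>0$, and $K^{1/(p-1)}u$ solves the equation with $K=1$.

In (B), $K=1$ and $\lambda$ is the multiplier. Pairing (5) with $u$ gives
$$\lambda\beta=-2\mathcal I_\beta+(1-2/q)\|u\|_q^q.$$
Hence $\lambda>-\delta_0$, and $\lambda>0$ if $\mathcal I_\beta\le0$.

### Positivity, smoothness and decay

As in [3], assume here that $\partial M=\emptyset$. We use interior elliptic estimates [6] and the following Harnack inequality [12].

Let $\Omega\subset M$ be open, connected and relatively compact, and let $X\subset\Omega$ be compact. If $V\in L^\rho(\Omega)$ with $\rho>n/2$, then every nonnegative $H^1$ solution of $\Delta w=Vw$ in $\Omega$ is continuous and satisfies $\sup_Xw\le C\inf_Xw$. The constant depends only on $X$, $\Omega$, $\rho$ and a bound for $\|V\|_{L^\rho(\Omega)}$.

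**Corollary.** *Every minimizer in (A) or (B) is a constant multiple of a smooth positive function $w$. For every $j\ge0$ and $x\in M$,*
$$|\nabla^jw(x)|\le C_j\,w(x),\qquad w(x)\le C\int_{B(x,2D)}w .$$
*In particular, $w$ and all its derivatives tend to zero at infinity. If $\lambda>0$, then $w\in L^1(M)$.*

*Proof.* Let $u$ be a minimizer. Since $|\nabla|u||\le|\nabla u|$, the function $w=|u|$ is also a minimizer, and $\|\nabla w\|_2=\|\nabla u\|_2$.

By (5), $\Delta w=Vw$ with $V=\lambda-Kw^{q-2}$. The functions $V\circ g$, $g\in G$, are uniformly bounded in $L^{q/(q-2)}(B(o,4D))$, and $q/(q-2)>n/2$. Harnack's inequality therefore gives
$$\sup_{gB}w\le C\inf_{gB}w\qquad\text{for all }g\in G .$$
Each ball $B(x,2D)$ lies in some $gB$, and its volume is bounded above and below. Thus the zero set of $w$ is open and closed, so $w>0$. Moreover,
$$w(x)\le C\int_{B(x,2D)}w\le C'\|w\|_{L^2(B(x,2D))},$$
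so $w$ is bounded and tends to zero at infinity.

Given $x$, choose $g$ with $\operatorname{dist}(x,go)\le D$. On $B$, the function $f=(w\circ g)/w(x)$ lies between two fixed positive constants and solves
$$\Delta f=\lambda f-Kw(x)^{p-1}f^p.$$
The coefficient $Kw(x)^{p-1}$ is bounded independently of $x$. Interior $W^{2,r}$ and Schauder estimates show that $f$ is smooth in the interior of $B$, with each derivative uniformly bounded on $B(o,D)$. This gives $|\nabla^jw(x)|\le C_jw(x)$.

The function $\omega=u/w\in H^1_{\rm loc}$ has modulus one, so $|\nabla u|^2=|\nabla w|^2+w^2|\nabla\omega|^2$. Since $\|\nabla u\|_2=\|\nabla w\|_2$, the function $\omega$ is constant.

Finally, let $\lambda>0$. Then
$$w=K\int_0^\infty e^{-\lambda t}e^{t\Delta}(w^p)\,dt,$$
and the heat semigroup is a contraction on each $L^r$, $r\ge1$. Since $w$ is bounded, $w\in L^r$ implies $w\in L^{\max(1,r/p)}$. Starting from $r=2$, we reach $L^1$ in finitely many steps. ∎
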